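\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\begin{document}

\begin{center}
\textbf{\Large A short proof of the asymptotic formula for Fourier sums\\[1mm]
on classes of generalized Poisson integrals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the asymptotic equality of Serdyuk and Stepanyuk for the
largest uniform deviation of Fourier sums on classes of generalized Poisson integrals
of functions from the unit ball of $L_p$. The equality follows, for all
$1\le p\le\infty$ at once, from one elementary pointwise inequality for the kernel.
The constant in the remainder drops from $(14\pi)^2$ to $6$, and the range of
admissible $n$ becomes wider and independent of $p$.

\medskip
\noindent{\bf Math Subject Classifications} 42A05, 42A10.
\end{abstract}

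\bigskip
{\bf 1. Introduction.}
We write $L_p$, $1\le p\le\infty$, for the Lebesgue spaces of real $2\pi$--periodic
functions, with $\|f\|_p=\big(\int_{-\pi}^{\pi}|f(t)|^p\,dt\big)^{1/p}$ for $p<\infty$
and $\|f\|_\infty=\operatorname{ess\,sup}|f|$. The continuous functions form the space
$C$, with $\|f\|_C=\max|f|$. Throughout, $\frac1p+\frac1{p'}=1$ and $\frac1\infty=0$.

Fix $\alpha>0$, $r>0$ and $\beta\in\mathbb R$, and let $B_p^0$ be the set of functions
with mean value zero in the unit ball of $L_p$. The class $C^{\alpha,r}_{\beta,p}$ of
generalized Poisson integrals (see \cite{StepBook}) consists of the functions
\begin{equation}\label{conv}
f(x)=A+\frac1\pi\int_{-\pi}^{\pi}P_{\alpha,r,\beta}(x-t)\varphi(t)\,dt,
\qquad A\in\mathbb R,\quad \varphi\in B_p^0,
\end{equation}
where
$$
P_{\alpha,r,\beta}(t)=\sum_{k=1}^\infty e^{-\alpha k^r}\cos\Big(kt-\frac{\beta\pi}2\Big).
$$
With $S_{n-1}(f)$ denoting the Fourier sum of $f$ of order $n-1$, the problem is to
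describe the behaviour, for large $n$, of
\begin{equation}\label{En}
{\cal E}_n(C^{\alpha,r}_{\beta,p})_C=\sup_{f\in C^{\alpha,r}_{\beta,p}}\|f-S_{n-1}(f)\|_C .
\end{equation}

For $r=1$ and $p=\infty$ the main term is due to Nikol'skii \cite{Nik}. Stechkin
\cite{Stech} made the remainder uniform in all parameters:
$$
{\cal E}_n(C^{\alpha,1}_{\beta,\infty})_C
=e^{-\alpha n}\Big(\frac8{\pi^2}\mathbf K(e^{-\alpha})
+O(1)\frac{e^{-\alpha}}{(1-e^{-\alpha})n}\Big).
$$
Here $\mathbf K$ is the complete elliptic integral of the first kind. Serdyuk
\cite{Ser} extended this formula to every $p$.

For $r>1$ the $n$th harmonic of the kernel dominates the later ones, and
$$
{\cal E}_n(C^{\alpha,r}_{\beta,p})_C\sim\frac{\|\cos t\|_{p'}}{\pi}\,e^{-\alpha n^r},
\qquad n\to\infty .
$$
This was proved, with remainder estimates, by Stepanets \cite{StepClass} and
Telyakovskii \cite{Tel} for $p=\infty$, and by Serdyuk \cite{Ser} in general.

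In the remaining range $0<r<1$, Stepanets \cite{Step84} obtained
\begin{equation}\label{step}
{\cal E}_n(C^{\alpha,r}_{\beta,\infty})_C
=e^{-\alpha n^r}\Big(\frac4{\pi^2}\ln n^{1-r}+O(1)\Big),
\end{equation}
with $O(1)$ bounded in $n$ and $\beta$. Serdyuk and Stepanyuk \cite[Theorem~1]{SS}
then treated all $1\le p\le\infty$, with an explicit remainder; see also their survey
\cite{Survey}. They write the tail of the kernel as an oscillation of frequency $n$ with
a complex amplitude. The squared modulus of the amplitude is evaluated by Poisson
summation and estimates of oscillatory integrals. Its logarithmic derivative is then
bounded, in order to apply a lemma on norms of modulated functions, which is proved by
cutting the period into $2n$ intervals. For $p=1$ they later gave a shorter
argument \cite{SS1}, without explicit constants.

The purpose of this paper is to prove the full theorem of \cite{SS} without any of these
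steps. As in \cite{SS}, we start from the classical duality between $B_p^0$ and
approximation by constants; this is the only result we quote. We then evaluate the tail
of the kernel at the point $t+\theta/n$ and show that it is close to a pure cosine in
$\theta$, whose amplitude is an explicit function of $t$ (Lemma~1). Taking norms in the
two variables $(t,\theta)$ gives the theorem.

The ingredients have classical sources. Comparing the tail of a kernel with the tail of
a Poisson kernel is Stechkin's idea \cite{Stech}. Serdyuk and Sokolenko \cite{SSok}
applied it, for all $p$, to the coefficients $k^{-\rho}$ with $\rho\ge\sqrt n+1$, and
bounded the error by the sum of the differences of the coefficients. In our case that sum
has order $n^{1-2r}$, which is too large if $r<1/2$ and $p>1$. We estimate a ratio
instead of a difference: the power series is multiplied by a factor $1-qz$ that leaves
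coefficients of one sign, as in the proof of the Enestr\"om--Kakeya theorem \cite{Kak}.
Integration over the additional shift $\theta/n$ gives a quantitative form of Fej\'er's
averaging lemma \cite[Chapter~II, \S4]{Zyg}. In homogenization theory this device is
known as the shift method \cite{ZhP}.

\bigskip
{\bf 2. Formulation of main results.}
Following \cite{SS}, for $v>0$ and $1\le s\le\infty$ we put
$$
J_s(v)=\Big\|\frac1{\sqrt{t^2+1}}\Big\|_{L_s[0,v]} .
$$
For $\alpha>0$ and $0<r<1$ the problem has two small parameters,
\begin{equation}\label{par}
a=\frac{\alpha r}{n^{1-r}},\qquad \varepsilon=\frac1{an}=\frac1{\alpha r n^r},
\end{equation}
and both decrease to zero as $n$ grows. Let $n_*=n_*(\alpha,r)$ be the first positive
integer $n$ for which
\begin{equation}\label{small}
a\le\frac16,\qquad \varepsilon\le\frac16 .
\end{equation}

{\bf Theorem 1.} {\it Suppose that $0<r<1$, $\alpha>0$, $\beta\in\mathbb R$ and
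$1\le p\le\infty$. For every $n\ge n_*(\alpha,r)$,
\begin{multline}\label{main}
{\cal E}_n(C^{\alpha,r}_{\beta,p})_C=e^{-\alpha n^r}n^{\frac{1-r}p}
\bigg(\frac{\|\cos t\|_{p'}}{\pi^{1+\frac1{p'}}(\alpha r)^{\frac1p}}
J_{p'}\Big(\frac{\pi n^{1-r}}{\alpha r}\Big)\\
+\gamma^{(1)}_{n,p}\Big(\frac1{(\alpha r)^{1+\frac1p}}
J_{p'}\Big(\frac{\pi n^{1-r}}{\alpha r}\Big)\frac1{n^r}
+\frac1{n^{\frac{1-r}p}}\Big)\bigg),
\end{multline}
where $\gamma^{(1)}_{n,p}=\gamma^{(1)}_{n,p}(\alpha,r,\beta)$ satisfies
$|\gamma^{(1)}_{n,p}|\le6$.}

\medskip
Theorem~1 of \cite{SS} asserts (\ref{main}) with $|\gamma^{(1)}_{n,p}|\le(14\pi)^2$ for
$n\ge n_0(\alpha,r,p)$. In the notation (\ref{par}), these are the $n$ with
$$
\varepsilon+\chi(p)\,a\le
\begin{cases}
1/14,& p=1,\\
(3\pi)^{-3}/p',& 1<p\le\infty,
\end{cases}
$$
where $\chi(p)=p$ for finite $p$ and $\chi(\infty)=1$. This condition implies
(\ref{small}), so Theorem~1 contains the theorem of \cite{SS}.

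As in \cite{SS}, the main term can be made more explicit. The next two statements are
consequences of Theorem~1 and play no part in its proof.

\medskip
{\bf Theorem 2.} {\it Suppose that $0<r<1$, $\alpha>0$, $\beta\in\mathbb R$ and
$n\ge n_*(\alpha,r)$. If $1<p<\infty$, then
\begin{multline*}
{\cal E}_n(C^{\alpha,r}_{\beta,p})_C=e^{-\alpha n^r}n^{\frac{1-r}p}
\bigg(\frac{\|\cos t\|_{p'}}{\pi^{1+\frac1{p'}}(\alpha r)^{\frac1p}}
\Big(\int_0^\infty\frac{dt}{(t^2+1)^{p'/2}}\Big)^{\frac1{p'}}\\
+\gamma^{(2)}_{n,p}\Big(\frac1{p'-1}\frac{(\alpha r)^{\frac{p'-1}p}}{n^{(1-r)(p'-1)}}
+\frac{p^{\frac1{p'}}}{(\alpha r)^{1+\frac1p}n^r}+\frac1{n^{\frac{1-r}p}}\Big)\bigg),
\end{multline*}
while for $p=1$
$$
{\cal E}_n(C^{\alpha,r}_{\beta,1})_C=e^{-\alpha n^r}n^{1-r}
\Big(\frac1{\pi\alpha r}
+\gamma^{(2)}_{n,1}\Big(\frac1{(\alpha r)^2n^r}+\frac1{n^{1-r}}\Big)\Big).
$$
In both cases $|\gamma^{(2)}_{n,p}|\le6$.}

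\medskip
{\bf Proof of Theorem 2.} For $p=1$ this is (\ref{main}), because $J_\infty\equiv1$. Let
$1<p<\infty$, $s=p'$ and $I=\int_0^\infty(t^2+1)^{-s/2}dt$. From
$\max\{1,t\}\le\sqrt{t^2+1}\le t+1$ we get $\frac1{s-1}\le I\le p$. Since
$1-x^{1/s}\le1-x$ on $[0,1]$ and $(s-1)^{1/p}\le s\le\pi^{s-1}$,
$$
0\le I^{\frac1s}-J_s\Big(\frac\pi a\Big)
\le I^{-\frac1p}\int_{\pi/a}^\infty\frac{dt}{t^s}
\le\frac{(s-1)^{1/p}}{s-1}\Big(\frac a\pi\Big)^{s-1}\le\frac{a^{s-1}}{s-1}.
$$
Insert this into (\ref{main}), and note that $\|\cos t\|_s\le\pi^{1+1/s}$ and
$s-1-\frac1p=\frac{s-1}p$. \hfill$\square$

\medskip
{\bf Theorem 3.} {\it Suppose that $0<r<1$, $\alpha>0$, $\beta\in\mathbb R$ and
$n\ge n_*(\alpha,r)$. Then
$$
{\cal E}_n(C^{\alpha,r}_{\beta,\infty})_C=e^{-\alpha n^r}
\Big(\frac4{\pi^2}\ln\frac{\pi n^{1-r}}{\alpha r}
+\gamma^{(2)}_{n,\infty}\Big(1+\frac1{\alpha rn^r}\ln\frac{\pi n^{1-r}}{\alpha r}\Big)\Big),
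\qquad|\gamma^{(2)}_{n,\infty}|\le8 .
$$
In particular, $(\ref{step})$ holds.}

\medskip
{\bf Proof of Theorem 3.} For $v\ge1$ the number $J_1(v)=\ln(v+\sqrt{v^2+1})$ lies
between $\ln v$ and $\ln v+1$. As $\|\cos t\|_1=4$, formula (\ref{main}) gives
$$
\Big|e^{\alpha n^r}{\cal E}_n(C^{\alpha,r}_{\beta,\infty})_C-\frac4{\pi^2}\ln\frac\pi a\Big|
\le\frac4{\pi^2}+6\varepsilon\Big(\ln\frac\pi a+1\Big)+6
\le8\Big(1+\varepsilon\ln\frac\pi a\Big),
$$
which is the assertion. \hfill$\square$

\bigskip
{\bf 3. Proof of Theorem 1.}
Put $s=p'$, and normalize the tail of the kernel as follows:
\begin{equation}\label{Psi}
\Psi(t)=\sum_{k=0}^\infty c_k\cos\Big((n+k)t-\frac{\beta\pi}2\Big),
\qquad c_k=e^{-\alpha((n+k)^r-n^r)} .
\end{equation}
For $f$ as in (\ref{conv}),
$$
f(x)-S_{n-1}(f;x)=\frac{e^{-\alpha n^r}}\pi\int_{-\pi}^\pi\Psi(t)\varphi(x-t)\,dt .
$$
The maps $\varphi\mapsto\pm\varphi(x-\cdot)$ take $B_p^0$ onto itself. Hence
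\begin{equation}\label{dual}
\pi e^{\alpha n^r}{\cal E}_n(C^{\alpha,r}_{\beta,p})_C
=\sup_{\varphi\in B_p^0}\int_{-\pi}^\pi\Psi(t)\varphi(t)\,dt
=\inf_{\lambda\in\mathbb R}\|\Psi-\lambda\|_s .
\end{equation}
The second equality is the Hahn--Banach duality relation
\cite[Chapter~1, Section~1.4]{Korn}, which holds for any $\Psi\in C$ and $1\le p\le\infty$.

All that we need to know about $\Psi$ is contained in the next lemma, proved in
Section~4.

\medskip
{\bf Lemma 1.} {\it Assume $(\ref{small})$, and let $w(t)=(t^2+a^2)^{-1/2}$. There is a
continuous real function $\omega$ such that, for all $t,\theta\in[-\pi,\pi]$,}
\begin{equation}\label{point}
\Big|\Psi\Big(t+\frac\theta n\Big)-w(t)\cos\big(\theta+\omega(t)\big)\Big|
\le5\varepsilon\,w(t)+3 .
\end{equation}

Consider the two continuous functions
$$
U(t,\theta)=\Psi\Big(t+\frac\theta n\Big),\qquad
V(t,\theta)=w(t)\cos\big(\theta+\omega(t)\big).
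$$
We compute their distances from the constants in the norm $\|\cdot\|$ of
$L_s([-\pi,\pi]^2)$. If $s=\infty$, each integration below is to be read as taking a
maximum. Write $W=\|w\|_{L_s[-\pi,\pi]}$.

For $U$ we integrate first in $t$. By the periodicity of $\Psi$,
\begin{equation}\label{U}
\inf_\lambda\|U-\lambda\|=(2\pi)^{\frac1s}\inf_\lambda\|\Psi-\lambda\|_s .
\end{equation}
For $V$ we integrate first in $\theta$. The shift $\theta\mapsto\theta+\pi$ changes the
sign of $V$, so $2\|V\|\le\|V-\lambda\|+\|V+\lambda\|=2\|V-\lambda\|$. Therefore
\begin{equation}\label{V}
\inf_\lambda\|V-\lambda\|=\|V\|=\|\cos t\|_s\,W .
\end{equation}
The distances (\ref{U}) and (\ref{V}) differ by at most $\|U-V\|$, and by Lemma~1
$$
\|U-V\|\le(2\pi)^{\frac1s}\big(5\varepsilon W+3(2\pi)^{\frac1s}\big).
$$
The substitution $t=au$ shows that $W=2^{1/s}a^{-1/p}J_s(\pi/a)$. Dividing by
$\pi(2\pi)^{1/s}$ and using (\ref{dual}), we obtain
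\begin{equation}\label{final}
\bigg|e^{\alpha n^r}{\cal E}_n(C^{\alpha,r}_{\beta,p})_C
-\frac{\|\cos t\|_s}{\pi^{1+\frac1s}}\,a^{-\frac1p}J_s\Big(\frac\pi a\Big)\bigg|
\le\frac{10}\pi\,\varepsilon\,a^{-\frac1p}J_s\Big(\frac\pi a\Big)+6 .
\end{equation}
Since $10/\pi<6$, inserting the values (\ref{par}) of $a$ and $\varepsilon$ gives
(\ref{main}). \hfill$\square$

\bigskip
{\bf 4. Proof of Lemma 1.}
Put $q=1-a$. We have $c_0=1$ and
\begin{equation}\label{coef}
q\,c_{k-1}\le c_k\le\Big(1+\frac kn\Big)^{-an},\qquad k\ge1 .
\end{equation}
Indeed, the derivative of $\alpha u^r$ is at most $a$ for $u\ge n$, so
$c_k/c_{k-1}\ge e^{-a}\ge q$. The right-hand inequality follows from
$x^r-1\ge r\ln x$ with $x=1+k/n$. It implies that
\begin{equation}\label{sigma}
\sigma:=\sum_{k=1}^\infty c_k\le\int_0^\infty\Big(1+\frac un\Big)^{-an}du
=\frac n{an-1}=\frac1{a(1-\varepsilon)} .
\end{equation}

Let $z=e^{it}$, $\zeta=e^{i(t+\theta/n)}$ and $F(\zeta)=\sum_{k=0}^\infty c_k\zeta^k$. Then
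$$
(1-qz)F(\zeta)-1=\sum_{k=1}^\infty\big(c_k(\zeta-z)+(c_k-qc_{k-1})z\big)\zeta^{k-1}.
$$
Here $|\zeta-z|\le\pi/n=\pi\varepsilon a$. The numbers $c_k-qc_{k-1}$ are nonnegative by
(\ref{coef}), and their sum is $\sigma-q(1+\sigma)=a\sigma-1+a$. By (\ref{sigma}) and
(\ref{small}), therefore,
$$
|(1-qz)F(\zeta)-1|\le(1+\pi\varepsilon)a\sigma-1+a
\le\frac{(1+\pi)\varepsilon}{1-\varepsilon}+a\le5\varepsilon+a .
$$
Set $G(t)=1/(1-qe^{it})$. Multiplying by $|G(t)|$, which is at most $1/a$, we get
\begin{equation}\label{FG}
|F(\zeta)-G(t)|\le5\varepsilon|G(t)|+1 .
\end{equation}

Next we check that
\begin{equation}\label{Gw}
\big||G(t)|-w(t)\big|\le1,\qquad|t|\le\pi .
\end{equation}
At $t=0$ both functions equal $1/a$. For $0<|t|\le\pi$ we have
$$
|e^{-it}-q|\ge\big|\operatorname{Im}(e^{-it/2}-qe^{it/2})\big|
=(1+q)\Big|\sin\frac t2\Big|\ge\frac{11}{6}\cdot\frac{|t|}\pi\ge\frac{|t|}2,
$$
and so
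$$
\big||G(t)|-w(t)\big|\le\Big|\frac1{e^{-it}-q}-\frac1{a-it}\Big|
=\frac{|e^{-it}-1+it|}{|e^{-it}-q|\,|a-it|}\le\frac{t^2/2}{(|t|/2)\,|t|}=1 .
$$

Finally, take $\omega(t)=nt-\frac{\beta\pi}2+\arg G(t)$ with the principal value of the
argument. This function is continuous because $\operatorname{Re}G>0$. By (\ref{Psi}) and
the choice of $\omega$,
\begin{align*}
\Psi\Big(t+\frac\theta n\Big)&=\operatorname{Re}\big(e^{i(\theta+nt-\beta\pi/2)}F(\zeta)\big),\\
|G(t)|\cos\big(\theta+\omega(t)\big)&=\operatorname{Re}\big(e^{i(\theta+nt-\beta\pi/2)}G(t)\big).
\end{align*}
In view of (\ref{FG}) and (\ref{Gw}), the left-hand side of (\ref{point}) is at most
$$
5\varepsilon|G(t)|+2\le5\varepsilon\big(w(t)+1\big)+2\le5\varepsilon\,w(t)+3,
$$
as required. \hfill$\square$

\medskip
{\bf Remark 1.} {\it The coefficients entered Sections~3 and~4 only through
$(\ref{coef})$. Replace $e^{-\alpha k^r}$ in the definition of the class by a positive
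sequence $\psi(k)$, and suppose that $c_k=\psi(n+k)/\psi(n)$ satisfies $(\ref{coef})$
for some $a\in[6/n,1/6]$. Then $(\ref{final})$ remains true, with $1/\psi(n)$ in place of
$e^{\alpha n^r}$ and with $\varepsilon=1/(an)$. For example, this applies to the
Weyl--Nagy classes, where $\psi(k)=k^{-\rho}$ and $a=\rho/n$, whenever $6\le\rho\le n/6$.}

\end{document}
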